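\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\title{\bf Topological Classification of\\
Rotoreflection-Symmetric Sphaleron Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite energy fields of the $SU(2)\times U(1)$ electroweak
theory that are invariant, up to a gauge transformation, under a
rotoreflection of order $2N$. They form exactly $2N$ classes, labelled by
$-N<k\le N$. The known $\Z_2$ classification of odd-parity fields is the
case $N=1$. Every field in class $k$ has Chern-Simons number $k/2$ modulo 1
and at least $|k|$ fermion zero modes per doublet, for arbitrary nonzero
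Yukawa couplings. This bound is attained in every class. We also prove that
every nontrivial class contains a smooth static solution of least energy,
and that this energy grows at least linearly in $|k|$. In particular,
solutions with the symmetries of the sphaleron and of all the axial
multisphalerons exist at the physical weak mixing angle and Higgs mass.
\end{abstract}

\section{Introduction}

Baryon number is anomalous in the electroweak theory \cite{hooft}, and in
the hot early Universe it changes through thermal passage over the barrier
between neighbouring vacua \cite{krs}. The saddle point on this barrier is
the sphaleron \cite{km}. It has Chern-Simons (CS) number $1/2$ and binds a
fermion level at zero energy.

Axenides and Johansen \cite{aj} traced both properties to parity. They found
that odd-parity $SU(2)$ fields which are pure gauge at infinity are of two
kinds. The first kind has integer CS number and an even number of zero
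modes. The second has half-integer CS number and an odd number of zero modes.
This $\Z_2$ structure was extended to other gauge groups \cite{ajm}, and to
$SU(2)\times U(1)$ fields that are odd only up to a gauge transformation
\cite{ajnt}. Yukawa couplings were treated in \cite{ajn}. Brodbeck and
Straumann \cite{bs} derived the relation between the CS number and the number
of massless zero modes modulo 2 from an index theorem, for CP-symmetric
fields with any gauge group and sufficiently fast decay.

A count modulo 2 can guarantee only one zero mode. It places the
multisphalerons of even winding number in the class of the vacuum
\cite{ajnt}, although Kleihaus and Kunz \cite{kk} expected $n$ zero modes
along paths through the $n$-th multisphaleron. There is also the question of
which classes contain solutions. Burzlaff \cite{burz} proved that the
spherical sphaleron exists at zero mixing angle. The sphaleron at nonzero
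mixing angle \cite{kkb} and the multisphalerons \cite{kk,recent} are not
spherical, and to our knowledge they have been obtained only numerically or
approximately.

In this paper we replace parity by a rotoreflection of order $2N$. The group
$\Z_2$ then becomes $\Z_{2N}$, the count modulo 2 becomes an optimal lower
bound which can be as large as $N$, and every class turns out to contain a
solution. We need no pure gauge condition at infinity and no decay rate.

Our tools have well known origins. The trace formula of section 3 is a
noncompact, massive version of the Atiyah-Bott fixed point formula \cite{ab},
which Freed \cite{freed} applied to orientation-reversing involutions of
compact odd-dimensional manifolds. Counting zero modes separately for each
eigenvalue of a spatial symmetry is familiar in condensed matter physics
\cite{cm}. Minimization within a symmetry class \cite{palais} has been used
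to construct Yang-Mills fields on $S^4$ \cite{ss}.

Section 2 gives the classification and the CS numbers. Section 3 counts the
zero modes. Section 4 applies the count to twisted string loops and proves
the existence of solutions. We end with the consequences and the limits of
these results.

\section{A $\Z_{2N}$ Classification}

The known solutions suggest what to look for. Put $w=x_1+ix_2$ and $z=x_3$.
In a suitable gauge the Higgs field of the sphaleron ($k=1$) or of the
$k$-th multisphaleron has the symmetry of
\begin{equation}\label{uk}
u_k=\frac{1}{\sqrt{|w|^{2|k|}+z^2}}\begin{pmatrix}w^k\\ z\end{pmatrix},
\qquad k\neq0,
\end{equation}
where $w^k$ means $\bar w^{|k|}$ for $k<0$. Under the rotoreflection
\begin{equation}\label{gamma}
\gamma(w,z)=(\zeta w,-z),\qquad \zeta=e^{i\pi/N},
\end{equation}
$u_k$ is multiplied by $\diag(\zeta^k,-1)$. For $N=1$ the map $\gamma$ is
parity and detects $k$ modulo 2. In general it detects $k$ modulo $2N$. We
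shall show that this residue is defined for every symmetric field and is
the only invariant.

We collect the gauge fields in the $u(2)$-valued one-form
$A=-\frac i2(gW^a\tau_a+g'Y)$ and write $D=d+A$, $F=dA+A\wedge A$. In units
where the Higgs doublet has length 1 in the vacuum, the static energy is
\begin{equation}\label{energy}
E=\int_{\R^3}\Big[\tfrac14W^a_{ij}W^a_{ij}+\tfrac14Y_{ij}Y_{ij}
+|D\Phi|^2+\lambda(|\Phi|^2-1)^2\Big],
\end{equation}
with arbitrary $g,g',\lambda>0$. A \emph{configuration} is a smooth pair
$(A,\Phi)$ with $E<\infty$ and $\sup|D\Phi|<\infty$. Then $|\Phi|-1$ is
Lipschitz and square integrable, so $|\Phi|\to1$ uniformly at infinity.
The configuration is \emph{symmetric} if
\begin{equation}\label{symS}
\Phi(\gamma x)=S(x)\Phi(x),\qquad \gamma^*A=SAS^{-1}-dS\,S^{-1}
\end{equation}
for some smooth $S:\R^3\to U(2)$. A \emph{deformation} is a path of symmetric
configurations that is continuous, with all derivatives, on compact sets.
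Every gauge transformation $h$ is joined to a constant by $h(tx)$, so gauge
equivalent fields are deformations of one another. In particular we do not
count the integer part of the CS number as an invariant.

A gauge transformation changes $\rho=S(0)$ only by conjugation. In the radial
gauge $x_iA_i=0$, which always exists, (\ref{symS}) gives
$x_i\partial_iS=0$. Hence $S$ is constant and
\begin{equation}\label{sym}
\Phi(\gamma x)=\rho\,\Phi(x),\qquad \gamma^*A=\rho A\rho^{-1}.
\end{equation}
For the same reason a gauge transformation fixing $(A,\Phi)$ is constant in
this gauge.

Suppose first that some constant $h\ne1$ fixes $(A,\Phi)$. Then
$\Phi=\varphi(x)v$, where $v$ spans the fixed line of $h$, and $A$ is diagonal
in the eigenbasis of $h$. By (\ref{sym}), $\rho v=\nu v$ and
$\varphi\circ\gamma=\nu\varphi$ for some $\nu$. On a large sphere
$\varphi=e^{p}$ with $p$ continuous. The function $p\circ\gamma-p$ is a
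constant logarithm of $\nu$ and has mean zero, so $\nu=1$. Thus every
admissible $\rho$ has the eigenvalue 1. It also commutes with $A$, so
$\rho=1$ is admissible, and we choose it.

If there is no such $h$, then $\rho$ is unique, and $\gamma^{2N}=1$ implies
$\rho^{2N}=1$. The rotation $\gamma^2$ fixes the $z$ axis, on which
$\Phi\neq0$ far from the origin. Therefore $\rho$ has an eigenvalue $\pm1$.

In both cases $\rho^{2N}=1$, and after a constant gauge rotation
\begin{equation}\label{label}
\rho=\diag(\alpha,1)\qquad\text{or}\qquad
\rho=\diag(\zeta^k,-1),\quad -N<k\le N,\ k\ne0 .
\end{equation}
We assign the label $k=0$ to the first alternative. The label depends neither
on the gauge nor on the choice of $S$. For $k\ne0$ the matrix $\rho$ has no
fixed vector, so $\Phi(0)=0$.

The label is constant along a deformation. Indeed, the passage to the radial
gauge is continuous. If configurations with label $k$ converge, a subsequence
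of their matrices $\rho$ converges in $U(2)$, and the limit satisfies
(\ref{sym}) with the same label. The parameter interval is thus divided into
finitely many disjoint closed sets, and only one can be nonempty.

To realize all labels, associate with a unit doublet $u=(u^1,u^2)^T$ the
conjugate doublet $\tilde u=(\bar u^2,-\bar u^1)^T$ and the matrix
$U(u)=(\tilde u,u)\in SU(2)$. For $\rho\in U(2)$ one has
\begin{equation}\label{rhoR}
U(\rho u)=\rho\,U(u)\rho_R^{-1},\qquad \rho_R=\diag(\det\rho,1).
\end{equation}
The flat field $A^u=-dU\,U^{-1}$ makes $u$ and $\tilde u$ covariantly constant.
Let $u$ be defined for $|x|\ge R$ and be \emph{equivariant}, that is
$u(\gamma x)=\rho u(x)$. Let $\chi(|x|)$ be a smooth cutoff equal to 0 for
$|x|\le2R$ and to 1 for $|x|\ge3R$. Then
\begin{equation}\label{model}
(A,\Phi)=(\chi A^u,\chi u)
\end{equation}
is a configuration obeying (\ref{sym}). The choice $u=u_k$ gives the label
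$k$, and the vacuum has the label 0.

We next deform an arbitrary symmetric configuration into the form
(\ref{model}). Choose $R$ so that $|\Phi|\ge1/2$ for $|x|\ge R$, and put
$u=\Phi/|\Phi|$ there. A linear interpolation takes $(A,\Phi)$ to
$(\chi A,\chi\Phi)$, so it suffices to deform the fields in $|x|\ge R$ and to
multiply by $\chi$ throughout. Let $\beta$ be the unique $su(2)$-valued
one-form with $\beta u=Du$. It lies in $L^2\cap L^\infty$. The antihermitian
matrix $A-A^u-\beta$ annihilates $u$ and has trace $\tr A$. Hence $A=A_{1,1}$,
where
\begin{equation}
A_{s,t}=A^u+s\,(\tr A)\,\tilde u\tilde u^\dagger+t\beta .
\end{equation}
These fields are symmetric, they satisfy $(d+A_{s,t})u=t\,Du$, and
\begin{equation}
F_{s,0}=s\,(\tr F)\,\tilde u\tilde u^\dagger,\qquad
F_{1,t}=(1-t)F_{1,0}+tF-t(1-t)\,\beta\wedge\beta .
\end{equation}
We lower first $t$ and then $s$ to zero, and finally interpolate linearly from
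$|\Phi|$ to 1. The energy stays bounded, and we arrive at (\ref{model}).

Any two equivariant maps $u$ with the same $\rho$ are equivariantly
homotopic. By radial retraction it is enough to see this on $S^2$. The values
at the north pole lie in the unit sphere of the complex space
$\ker(\rho^2-1)$, which is connected. Join them by a path there, and use its
image under $\rho$ at the south pole. The group generated by $\gamma$ acts
freely on the rest of $S^2$. The homotopy therefore extends over an invariant
triangulation one orbit of cells at a time, because $\pi_i(S^3)=0$ for
$i\le2$. It can be made smooth by approximating, averaging over the group and
normalizing. So $u$ can be deformed to $u_k$ if $k\ne0$. If $k=0$ it can be
deformed to $(0,1)^T$, and a linear interpolation then leads to the vacuum.

We now compute the CS number. The combination of weak and hypercharge forms
that enters the baryon anomaly is
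\begin{equation}
\Omega=\tr\big(A\,dA+\tfrac23A^3\big)-\tr A\;d\tr A .
\end{equation}
Since $\pi_2(S^3)=0$, there is a smooth unit doublet $u$ on $\R^3$ that equals
$\Phi/|\Phi|$ outside a compact subset of a large open ball $B$. In the gauge
defined by $U(u)$, where $u=(0,1)^T$, write
$A=\left(\begin{smallmatrix}a&b\\-\bar b&c\end{smallmatrix}\right)$. Using
$F_{11}=da-b\wedge\bar b$ and $F_{12}=db+(a-c)\wedge b$ we find
\begin{equation}\label{omega}
\Omega-d(a\wedge c)=\omega\equiv
-2c\wedge(F_{11}+b\wedge\bar b)-b\wedge\bar F_{12}-\bar b\wedge F_{12}.
\end{equation}
Here $b=\tilde u^\dagger Du$ and $c=u^\dagger Du$. Thus $\omega$ is a gauge
invariant function of $(A,u)$. It is integrable, since
$|\omega|\le C(|F||Du|+|Du|^3)$. We define
\begin{equation}
\CS[u]=\frac1{8\pi^2}\int_{\R^3}\omega .
\end{equation}
This is the usual CS number whenever the surface term in (\ref{omega})
vanishes, in particular for fields that are vacuum outside a ball. If $u'$ is
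another choice, the gauge transformation law of $\Omega$ gives
\begin{equation}\label{change}
\CS[u]-\CS[u']=\pm\int_B(u^*\vol-u'^*\vol)\in\Z ,
\end{equation}
where $\vol$ is the volume form of $S^3$ with total volume 1. So CS is well
defined modulo 1.

For a symmetric configuration take $u'(x)=\rho^{-1}u(\gamma x)$. Since $\gamma$
reverses orientation, $\CS[u']=-\CS[u]$ and
$\int_Bu'^*\vol=-\int_Bu^*\vol$. Hence
$\CS[u]=\pm\int_Bu^*\vol\in\frac12\Z$, which is the Wess-Zumino-Witten term
of \cite{aj}. Modulo 1 this integral depends only on $u|_{\partial B}$, and
does so continuously. It is therefore unchanged by equivariant homotopies.
It vanishes for a constant map. The map $u_k$ sends $\partial B$ with degree
$\pm k$ onto an equator of $S^3$, so an extension into a hemisphere gives
$\pm k/2$. We have proved the following.

\begin{theorem}\label{t1}
For every $N\ge1$ the symmetric configurations form exactly $2N$ deformation
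classes, labelled by the integer $-N<k\le N$ of (\ref{label}). Two members of
a class can be joined by a deformation of bounded energy. The vacuum has
$k=0$, and $\CS=k/2$ modulo 1 throughout class $k$.
\end{theorem}

For $N=k=1$ we have $\rho=-1$, so that $A_i$ and $\Phi$ are both odd. This is
the odd-$U$ class of \cite{aj}. For any odd $N$ the map $\gamma^N$ is parity,
and the $\Z_2$ invariant of \cite{ajnt} is $k$ modulo 2. For even $N$ the
fields need not have any symmetry under parity.

\section{Fermion Zero Modes}

Consider a left-handed doublet and its two right-handed singlets, with
electric charges $q+1$ and $q$ and nonzero Yukawa couplings $y_1,y_2$.
The Dirac Hamiltonian acts on eight-component wave functions as
\begin{equation}
H=\begin{pmatrix}i\sigma\cdot\nabla^L&M\\ M^\dagger&-i\sigma\cdot\nabla^R
\end{pmatrix},\qquad M=(y_1\tilde\Phi,\;y_2\Phi),
\end{equation}
where $\nabla^L=D+q\tr A$ and $\nabla^R=d+\diag(q+1,q)\tr A$. It has the form
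$-i\alpha_l\partial_l+\Gamma(x)$ with Dirac matrices $\alpha_l$ and a smooth
hermitian matrix $\Gamma$. By Chernoff's theorem \cite{chernoff}, all powers of
such an operator are essentially self-adjoint on $C_c^\infty$, and $e^{itH}$
propagates with speed at most 1.

We first show that finite energy makes the zero modes finite in number and
isolates them in the spectrum. Let $m$ and $m_+$ be the smaller and the larger
of $|y_1|,|y_2|$. Since $M^\dagger M=|\Phi|^2\diag(|y_1|^2,|y_2|^2)$, squaring
$H$ gives
\begin{equation}\label{square}
H^2=\nabla^*\nabla+Q,\qquad Q\ge m^2-V,\qquad |Q|\le m_+^2+V,
\end{equation}
with $V=C(|F|+|D\Phi|+||\Phi|^2-1|)$. Thus $\|V\|_2^2\le C'E$, where $C$ and
$C'$ depend only on the couplings and on $q$. We use the diamagnetic
inequality \cite{hsu}, valid for every unitary connection:
\begin{equation}\label{dia}
|(\nabla^*\nabla+\mu^2)^{-1}\eta|\le G_\mu*|\eta|,\qquad
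G_\mu=\frac{e^{-\mu|x|}}{4\pi|x|},\qquad \|G_\mu\|_2^2=\frac1{8\pi\mu}.
\end{equation}
For $\psi\in C_c^\infty$ it gives
\[
\|\psi\|_\infty\le(8\pi\mu)^{-1/2}\big(\|H^2\psi\|_2
+(\mu^2+m_+^2)\|\psi\|_2+\|V\|_2\|\psi\|_\infty\big).
\]
For large $\mu$ the last term can be absorbed. So $(H^2+1)^{-1}$ is bounded
from $L^2$ to $L^\infty$, and by duality from $L^1$ to $L^2$. For a rapidly
decreasing function $f$ the integral kernel of $f(H)$, which is smooth by
elliptic regularity, therefore obeys
\begin{equation}\label{kernel}
|f(H)(x,y)|\le C_H\sup_{s\in\operatorname{spec}H}(1+s^2)^2|f(s)| .
\end{equation}
The $L^\infty$ bound also extends the identity
$\|H\psi\|^2=\|\nabla\psi\|^2+\langle\psi,Q\psi\rangle$ from $C_c^\infty$ to
the domain of $H^2$.

Now apply the Birman-Schwinger argument \cite{rs}. Let ${\cal K}$ be the
spectral subspace of $H$ for $[-m/2,m/2]$, and put $L=\nabla^*\nabla+\mu^2$
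with $\mu^2=3m^2/4$. By (\ref{square}),
$\|L^{1/2}\psi\|\le\|V^{1/2}\psi\|$ for $\psi\in{\cal K}$. So
$V^{1/2}L^{-1/2}$ has at least $\dim{\cal K}$ singular values $\ge1$. Taking
the Hilbert-Schmidt norm of $V^{1/2}L^{-1}V^{1/2}$ and using (\ref{dia}) and
Young's inequality, we get
\begin{equation}\label{BS}
\dim{\cal K}\le8\iint V(x)\,G_\mu(x-y)^2\,V(y)\,dx\,dy
\le\frac{\|V\|_2^2}{\pi\mu}\le\frac{C'E}{\pi\mu}.
\end{equation}
Hence $\ker H$ is finite dimensional, and the rest of the spectrum lies at a
distance $\delta>0$ from zero.

Let the configuration obey (\ref{sym}) with $\rho$ as in (\ref{label}). The
spin matrix $\Sigma=\diag(1,-\zeta)$ satisfies
$\Sigma(\sigma\cdot p)\Sigma^{-1}=-\sigma\cdot(\gamma p)$ for every vector $p$.
Also $M(\gamma x)=\rho M(x)\rho_R^{-1}$, as in (\ref{rhoR}). Consequently the
unitary operator
\begin{equation}
(T\psi)(x)=\Lambda\,\psi(\gamma^{-1}x),\qquad
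\Lambda=\Sigma\otimes\begin{pmatrix}\rho&0\\0&-\rho_R\end{pmatrix},
\end{equation}
satisfies $TH=-HT$ and $T^{2N}=1$. For odd $j$ the map $\gamma^j$ fixes only the
origin, and we claim that
\begin{equation}\label{lef}
\operatorname{Tr}\big(T^j|_{\ker H}\big)=\frac{\tr\Lambda^j}{|\det(1-\gamma^j)|}.
\end{equation}

We prove this by the method of finite propagation speed \cite{roe}. Take an
even Schwartz function $f$ with $f(0)=1$ whose Fourier transform is supported
in $[-1,1]$, and set
\begin{equation}
I(t)=\int\tr\big[\Lambda^jf(tH)(\gamma^{-j}x,x)\big]\,dx,\qquad t>0 .
\end{equation}
The kernel of $f(tH)$ vanishes for $|x-y|>t$. As $1-\gamma^{-j}$ is invertible,
the integrand is supported in a ball $|x|\le C_jt$.

The function $I$ is constant. Put $K=T^jf'(tH)$. Its diagonal $K(x,x)$ also has
compact support, and (\ref{kernel}) allows us to differentiate:
$I'(t)=\int\tr(KH)(x,x)\,dx$. Since $HK=-KH$,
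\[
2I'(t)=\int\tr(KH-HK)(x,x)\,dx=i\int\partial_l\tr\big[\alpha_lK(x,x)\big]dx=0 .
\]

Let $t\to\infty$, and let $P$ be the projector on $\ker H$. By (\ref{kernel})
and the gap $\delta$, the kernel of $f(tH)-P$ is uniformly $O(t^{-4})$. The ball
has volume $O(t^3)$. So $I(t)$ tends to $\operatorname{Tr}(T^jP)$, the left
side of (\ref{lef}).

Let $t\to0$. A dilation replaces $tH$ by
$H_t=-i\alpha_l\partial_l+t\Gamma(tx)$ and the ball by $|x|\le C_j$. We have
$H_t\to H_0=-i\alpha_l\partial_l$ on the common core $C_c^\infty$, so
$f(H_t)\to f(H_0)$ strongly. For each $n$ the operators $H_t^nf(H_t)$ are
uniformly bounded, and the coefficients of $H_t$ converge smoothly on compact
sets. Interior elliptic estimates then bound the kernels of $f(H_t)$ locally in
$C^1$, so they converge locally uniformly. Since $f$ is even, $f(H_0)$ is
convolution with a scalar function $\kappa$ of integral $f(0)=1$. Thus
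$I(t)\to\tr\Lambda^j\int\kappa(\gamma^{-j}x-x)\,dx$, which is the right side of
(\ref{lef}).

For odd $j$ we have $|\det(1-\gamma^j)|=2|1-\zeta^j|^2$ and
\[
\tr\Lambda^j=(1-\zeta^j)(\tr\rho^j-\det\rho^j-1)=-(1-\zeta^j)\det(1-\rho^j).
\]
In both cases of (\ref{label}), $\det(1-\rho^j)=2(1-\zeta^{jk})$. Therefore
\begin{equation}\label{char}
\operatorname{Tr}\big(T^j|_{\ker H}\big)
=\zeta^j\,\frac{1-\zeta^{jk}}{1-\zeta^j}=\sum_{l\in J_k}\zeta^{jl}.
\end{equation}
Here $J_k=\{1,\dots,k\}$ for $k>0$, $J_k=\{N+k+1,\dots,N\}$ for $k<0$, and
$J_0$ is empty.

Let $n_l$ be the multiplicity of the eigenvalue $\zeta^l$ of $T$ on $\ker H$.
The left side of (\ref{char}) equals $\sum_{l=1}^N(n_l-n_{l+N})\zeta^{jl}$.
As $j$ runs over the odd numbers, $\zeta^j$ takes $N$ distinct values, so we
may compare coefficients. We find that $n_l-n_{l+N}$ is 1 for $l\in J_k$ and 0
for the other $l\le N$. Hence
\begin{equation}\label{count}
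\dim\ker H=|k|+2\sum_{l=1}^Nn_{l+N}.
\end{equation}

The second term can always be removed by a perturbation, as in the generic
vanishing theorems for Dirac operators \cite{anghel}. If it is nonzero, there
are zero modes $\psi,\psi'\neq0$ with opposite eigenvalues of $T$. A compactly
supported $su(2)$-valued change $\delta A$ changes $H$ by
$\delta H=i\sigma\cdot\delta A$ in the left-handed block. Averaging $\delta A$
over the symmetry (\ref{sym}) does not alter
$\langle\psi',\delta H\psi\rangle$, because the symmetry sends $\delta H$ to
$-T\,\delta H\,T^{-1}$. If this matrix element vanished for all symmetric
$\delta A$, it would thus vanish for all $\delta A$, and
\begin{equation}
\psi_L'^\dagger(x)\,(\sigma_i\otimes\tau_a)\,\psi_L(x)=0
\qquad\text{for all }x,i,a .
\end{equation}
The nine matrices $\sigma_i\otimes\tau_a$ commute with the real structure
$\xi\mapsto(\sigma_2\otimes\tau_2)\bar\xi$. In a real orthonormal basis they
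span the traceless symmetric $4\times4$ matrices. So
$\bar\psi_L'\psi_L^T+\psi_L\bar\psi_L'^T$ is a multiple of the identity. Its
rank is at most 2, so it is zero, and at each point $\psi_L=0$ or $\psi'_L=0$.

One of the two left-handed parts then vanishes on an open set where
$\Phi\ne0$. There $M$ is invertible, so the Dirac equation makes the
right-handed part vanish too. This contradicts unique continuation
\cite{aron}: a solution of
$|\Delta\psi|\le C_{\rm loc}(|\psi|+|\partial\psi|)$ on $\R^3$ that vanishes on
an open set is zero. Hence $P\,\delta H\,P\ne0$ for some symmetric $\delta A$.
By first order perturbation theory for the isolated eigenvalue 0, the kernel of
$H+\epsilon\,\delta H$ is strictly smaller for small $\epsilon\ne0$. Finitely
many such steps remove the second term of (\ref{count}).

Finally we combine (\ref{count}) with (\ref{BS}), taken for $q=0$ and
$y_1=y_2=1$, to bound the energy. Altogether we have shown the following.

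\begin{theorem}\label{t2}
For every configuration in class $k$, and for all charges and nonzero Yukawa
couplings,
\[
\dim\ker H\ge|k|,\qquad \dim\ker H\equiv k\equiv2\,\CS\pmod 2 .
\]
The equality $\dim\ker H=|k|$ is reached by an arbitrarily small, compactly
supported, symmetric change of the $SU(2)$ field. Moreover $E\ge c_0|k|$, where
$c_0>0$ depends on $g,g',\lambda$ but not on $N$ or $k$.
\end{theorem}

The count (\ref{count}) also holds in the massless setting of \cite{aj}, that
is for the operator $i\sigma\cdot D$ on a doublet when $(A,\Phi)=(A^u,u)$
outside a ball. Normalizable zero modes then decay as $|x|^{-2}$, and by
conformal covariance they are the zero modes on $S^3$. The Atiyah-Bott formula
\cite{ab,freed} expresses the trace of $T^j$ on them as a sum of terms of the
form (\ref{lef}), one for each of the fixed points $0$ and $\infty$. By
(\ref{rhoR}) the symmetry acts on the doublet at $\infty$ through $\rho_R$. The
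two spin factors are opposite, since the free operator on $S^3$ has no kernel.
The sum is $\tr\Sigma^j(\tr\rho^j-\tr\rho_R^j)/|\det(1-\gamma^j)|$, which is
again (\ref{char}).

\section{Twisted Loops and Multisphaleron Solutions}

Loops of $W$ string give a simple illustration. For $k\ne0$ and $r_0>0$ let
\begin{equation}
\Psi=\begin{pmatrix}(|w|^2-r_0^2)\,w^k\\ z\end{pmatrix},\qquad
u=\frac{\Psi}{|\Psi|}.
\end{equation}
Use (\ref{model}) with a profile $\chi(|\Psi|)$ that is 0 near $|\Psi|=0$ and 1
for $|\Psi|\ge\epsilon$. This describes a loop of radius $r_0$ with $k$ twists,
together with a core at the origin. It is a regular version of the
symmetrically twisted loops of \cite{aj}, where even twists were left
unclassified. For any $N>|k|$ the field lies in class $k$, so it has at least
$|k|$ zero modes whether $k$ is even or odd.

We now show that the energy can be minimized within each class. The usual
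difficulty on $\R^3$ is that a minimizing sequence may lose its topological
charge at infinity. Our label is read off at the origin, and so it survives
local convergence. We use two theorems of Uhlenbeck \cite{uhl}; see
\cite{wehr} for the noncompact form of the first.
\begin{itemize}
\item[(U1)] A sequence of $W^{1,2}_{\rm loc}$ connections on $\R^3$ with
curvatures bounded in $L^2$ has a subsequence which, after
$W^{2,2}_{\rm loc}$ gauge transformations, converges weakly in $W^{1,2}$ on
every ball.
\item[(U2)] There is an $\epsilon_0>0$ such that a $W^{1,2}$ connection on the
unit ball with $\|F\|_2\le\epsilon_0$ can be brought by a $W^{2,2}$ gauge
transformation to a gauge with $d^*A=0$ and $\|A\|_{W^{1,2}}\le C\|F\|_2$.
\end{itemize}

To include axial symmetry, we now let $\zeta$ in (\ref{gamma}) be any complex
number of modulus 1, and fix $k$ with $\zeta^k\ne1$. Let ${\cal W}$ be the set
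of finite energy pairs $(A,\Phi)\in W^{1,2}_{\rm loc}$ that obey (\ref{symS})
for some $S\in W^{2,2}_{\rm loc}$ with $S(0)$ conjugate to
$\diag(\zeta^k,-1)$. The value $S(0)$ makes sense because $W^{2,2}$ embeds
compactly in $C^0$ on three-dimensional balls. The set ${\cal W}$ is invariant
under $W^{2,2}_{\rm loc}$ gauge transformations, and it contains (\ref{model})
with $u=u_k$.

Take a minimizing sequence $(A_n,\Phi_n,S_n)$ in ${\cal W}$. By (U1) we may
assume that $A_n$ converges weakly in $W^{1,2}$ on each ball, and so is bounded
in $L^6$ there. The potential bounds $\Phi_n$ locally in $L^4$. Then
$d\Phi_n=D_n\Phi_n-A_n\Phi_n$ bounds it locally in $W^{1,2}$. The relation
\begin{equation}\label{dS}
dS_n=S_nA_n-(\gamma^*A_n)S_n
\end{equation}
bounds $S_n$ locally in $W^{1,6}$ and, after one differentiation, in $W^{2,2}$.
Along a subsequence all three converge weakly in these spaces. Moreover
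$A_n,\Phi_n$ converge strongly in $L^4_{\rm loc}$ and $S_n$ converges locally
uniformly. So (\ref{symS}) and the eigenvalues of $S(0)$ pass to the limit
$(A,\Phi,S)$. Also $F_n\to F$ and $D_n\Phi_n\to D\Phi$ weakly in
$L^2_{\rm loc}$, whence $E(A,\Phi)\le\liminf E(A_n,\Phi_n)$. The limit thus
minimizes $E$ in ${\cal W}$.

To see that it solves the full field equations we use Palais' argument
\cite{palais}. On any ball centred at the origin, give the variations
$\xi=(\delta A,\delta\Phi)\in W^{1,2}_0$ the covariant norm
$\int(|D\xi|^2+|\xi|^2)$. It is equivalent to the usual one because
$A\in L^6$. The map
\[
\Theta\xi=\big(S^{-1}(\gamma^*\delta A)S,\;S^{-1}\,\delta\Phi\circ\gamma\big)
\]
is orthogonal for this norm. It preserves the function
$\xi\mapsto E((A,\Phi)+\xi)$, which is a continuous polynomial. The gradient
$\xi_0$ of this function at 0 is therefore fixed by $\Theta$. Then
$(A,\Phi)+t\xi_0\in{\cal W}$ for all $t$, and minimality forces $\xi_0=0$.

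It remains to prove regularity. Rescaling a ball of radius $r$ to unit size
multiplies $\|F\|_2$ by $r^{1/2}$. So (U2) applies on all balls of one small
radius $r$, fixed by $E$. In these gauges $X=(A,\Phi)$ is bounded in $W^{1,2}$
independently of the centre of the ball. The field equations have the form
\begin{equation}
\Delta X=X*\partial X+X*X*X+\ell(X),
\end{equation}
where $*$ denotes multilinear products with constant coefficients and $\ell$ is
linear. The right side lies in $L^{3/2}$. On successively smaller balls,
interior estimates give $X\in W^{2,3/2}\subset W^{1,3}$, then
$X\in W^{2,2}\subset W^{1,6}\cap L^\infty$, then
$X\in W^{2,6}\subset C^{1,1/2}$. Schauder estimates then give $X\in C^\infty$.
The bounds are independent of the centre, so $\sup|D\Phi|<\infty$.

A gauge transformation between smooth connections is smooth, by an equation of
the form (\ref{dS}). The local gauges thus define a smooth bundle over $\R^3$,
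which is trivial. We obtain a global gauge in which $A$ and $\Phi$, and hence
$S$, are smooth. For $\zeta=e^{i\pi/N}$ the minimizer is therefore a
configuration in class $k$, and this class is contained in ${\cal W}$.

Finally, let $\zeta$ have infinite order. In the radial gauge the minimizer
obeys (\ref{sym}) with $\rho=\diag(\zeta^k,-1)$. The pairs $(\zeta^j,(-1)^j)$
are dense in $U(1)\times\Z_2$, so by continuity
\begin{equation}\label{axial}
\Phi(e^{i\theta}w,\pm z)=\diag(e^{ik\theta},\pm1)\,\Phi(w,z)
\qquad\text{for all }\theta,
\end{equation}
with the corresponding law for $A$. This solution lies in class $k$ for every
$N>|k|$, so Theorems \ref{t1} and \ref{t2} apply to it. We arrive at our last
result.

\begin{theorem}\label{t3}
Let $g,g',\lambda>0$. For every $N$, each class $k\ne0$ contains a smooth
solution of the static electroweak equations which minimizes the energy in
that class. For every integer $k\ne0$ there is also a smooth finite energy
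solution with the axial and reflection symmetry (\ref{axial}). Each of these
solutions has $\Phi(0)=0$, $\CS=k/2$ modulo 1, at least $|k|$ zero modes per
doublet, and $E\ge c_0|k|$. In particular the theory has infinitely many static
solutions with distinct energies.
\end{theorem}

\section{Conclusions}

The division of odd-parity fields into two classes is the first member of a
sequence of $\Z_{2N}$ classifications. The label $k$ is fixed by the action of
the symmetry at a single point. It determines the CS number modulo 1 and the
exact minimum $|k|$ of the number of zero modes. Fields with even $k\ne0$ have
integer CS number and are trivial in any count modulo 2. Nevertheless they
cannot be deformed to the vacuum, and their $|k|$ zero modes cannot be removed,
while the rotoreflection symmetry is kept. For the multisphalerons this shows
that the $n$ levels anticipated in \cite{kk} all lie at zero energy at the
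multisphaleron itself, even with unequal fermion masses and nonzero mixing
angle. The local nature of the label also yields a solution in each class, at
the physical couplings among all others.

We have not proved that the minimizers are unique, so we do not claim that the
axial ones coincide with the numerical solutions of \cite{kk,kkb}, whose
symmetries they share. Nor have we studied their negative modes, which for a
minimizer must break the symmetry imposed. These would be needed to estimate
the contribution of the higher classes to baryon number violation in the early
Universe.

\end{document}
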